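\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{definition}{\bf Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{An Outer-Bound via Input-Adapted Side Information and the Degrees of Freedom Region of the $K$-User MIMO Interference Channel with no CSI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $K$-user multi-input, multi-output (MIMO) interference channel is considered under i.i.d.\ Rayleigh block fading with coherence time $T$, when neither the transmitters nor the receivers are given channel state information (CSI). Its degrees of freedom (DoF) region is determined for every $K$, every $T$ and all numbers of antennas. The region is achieved by orthogonal pilots, receive zero-forcing and time sharing, and it gives the capacity region at power $P$ to within $\log\log P+O(1)$ bits per user. When the receivers have unequal numbers of antennas, the known converses use the channel matrices to localize the interference. A receiver without CSI cannot do this, and supplying the matrices erases the cost of training. The outer-bound of this paper instead reveals each channel to a precision that is chosen in every block as a function of the transmitted signals. The result extends to networks with shared and multicast messages, including the two-user cognitive radio channel, apart from one explicit class that remains open.
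\end{abstract}

\section{Introduction}
\IEEEPARstart{C}{onsider} $K$ transmitter--receiver pairs that share a fading channel, the $j$th pair having $M_j$ transmit and $N_j$ receive antennas. The fading is constant over blocks of $T$ channel uses. In block $t$, transmitter $j$ sends $X^j(t)\in\mathbb{C}^{M_j\times T}$ and receiver $r$ observes the $N_r\times T$ matrix
\begin{equation}
\sum_{j=1}^K H^{rj}(t)X^j(t)+Z^r(t). \label{eq:model}
\end{equation}
The entries of the channel matrices $H^{rj}(t)$ and of the noises $Z^r(t)$ are i.i.d.\ $\mathcal{CN}(0,1)$. Every terminal knows this distribution and none knows the realizations. We call this the MIMO interference channel (IC) with {\em no CSI}.

Much work has been devoted to the case where only the transmitters lack CSI. For two users, the DoF region was found in \cite{HJSV,VV09} except when $\min(M_1,N_1)>N_2>M_2$ or the same holds with the users exchanged. Zhu and Guo \cite{ZG} settled that case. Vaze and Varanasi \cite{VV11} gave a second proof through {\em interference localization}, and with it completed the region of the cognitive radio channel (CRC). Some $K$-user classes are treated in \cite{VV09}. In all of these works, receive zero-forcing and time sharing turn out to be optimal, and the receivers are handed perfect CSI at no cost.

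In a real network that CSI has to be learned, and a receiver that zero-forces must learn the channel of every interferer too. For a single link, the DoF without CSI equal $k(1-k/T)$ with $k=\min(M_1,N_1,\lfloor T/2\rfloor)$, and pilots attain them \cite{MH,ZT,HH}. Less is known for networks. Shamai and Marzetta \cite{SM} studied the multiple-access sum capacity. Fadel and Nosratinia \cite{FN} found the DoF region of the broadcast channel and gave bounds for the multiple-access channel. Ngo, Yang and Guillaud \cite{NYG18} found the region for two single-antenna users and one receiver; see also \cite{NYG20}. For the IC, Sebastian and Diggavi \cite{SD} gave achievable regions for two single-antenna pairs with unequal link strengths. To our knowledge, the DoF region of the MIMO IC with no CSI was not known even for two users.

The difficulty comes from receivers with unequal numbers of antennas. A small receiver need not decode the interference, so the converse has to limit how the interference is arranged in its signal space. The proofs in \cite{ZG,VV11} do so by splitting that space along the column span of a channel matrix, which is now unknown. If a genie provides the matrix, the corresponding pilots become unnecessary and the bound is loose.

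In this paper the genie provides a noisy copy of each channel, and the {\em noise level depends on the codewords being sent}. The copy is accurate only to the extent that the interference overflows the receiver's signal space. That is the situation in which localization is needed, and it is also the situation in which the revealed information is paid for by training that the block already requires. This yields the DoF region of the $K$-user MIMO IC in full generality, and its capacity region to within $\log\log P+O(1)$ bits per user.

Section~\ref{sec:model} gives the model and states the results (Theorems~\ref{thm:ic} and \ref{thm:gen}). Sections~\ref{sec:ic} and \ref{sec:gen} prove the two outer-bounds, with Section~\ref{sec:compare} relating the method to earlier ones. Section~\ref{sec:concl} concludes.

\section{Channel Model, Definitions, and Main Results}\label{sec:model}

It is convenient to allow general message sets from the start. There are $K$ transmitters, finitely many receivers obeying \eqref{eq:model}, and a finite set $\mathcal{W}$ indexing independent messages. Message $w$ is known to a nonempty set $\cT(w)$ of transmitters. It is wanted by one or more receivers, the smallest of which has $N(w)$ antennas. Every transmitter knows at least one message. In the IC, $\mathcal{W}=\{1,\dots,K\}$, $\cT(j)=\{j\}$ and $N(j)=N_j$. The CRC is the two-user IC changed so that $\cT(1)=\{1,2\}$.

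A code spans $n$ blocks, and message $W_w$ is uniform on $\lceil 2^{nTR_w}\rceil$ values. Each transmit signal is a function of the messages known to that transmitter, and satisfies
\[
\frac1{nT}\sum_{t=1}^n\E\|X^j(t)\|_F^2\le P .
\]
Each decoder sees only its own received signal. The capacity region $\cC(P)$ is the closure of the set of rate vectors for which the error probability can be made to vanish as $n\to\infty$. The DoF region is the set of limits of $R(P)/\log P$, as $P\to\infty$, with $R(P)\in\cC(P)$.

Logarithms are to base $2$ and $P\ge2$. The letter $c$ denotes a constant that depends only on $T$, the antenna numbers and the message structure. Its value may change from one occurrence to the next.

\subsection{Some Definitions}
For $S\subseteq\mathcal{W}$, let $\cT(S)=\bigcup_{w\in S}\cT(w)$ and $M(S)=\sum_{j\in\cT(S)}M_j$. Put $M=\sum_jM_j$. For a vector $x$ indexed by messages, $x(S)=\sum_{w\in S}x_w$ and $|x|=x(\mathcal{W})$.

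\begin{definition}
A vector $a$ of nonnegative integers is an {\em admissible stream allocation} if $|a|\le T$, if $a(S)\le M(S)$ for all $S$, and if $|a|\le N(w)$ whenever $a_w>0$. Define
\[
\bD=\mathrm{conv}\Big\{\Big(1-\frac{|a|}{T}\Big)a\ :\ a\mbox{ admissible}\Big\}.
\]
\end{definition}

For the IC, the middle condition says that $a_j\le M_j$ for all $j$. To describe $\bD$ by inequalities, let
\[
S_{\ge k}=\{w\in S:N(w)\ge k\},\qquad \rho_k(S)=\min\{k,M(S_{\ge k})\}.
\]

\begin{lemma}\label{lem:poly}
A vector $d\ge0$ lies in $\bD$ if and only if there are $\pi_1,\dots,\pi_T\ge0$ with $\sum_k\pi_k\le1$ such that
\begin{equation}
d(S)\le\sum_{k=1}^T\pi_k\Big(1-\frac kT\Big)\rho_k(S)\quad\mbox{for all }S\subseteq\mathcal{W}.\label{eq:ineq}
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:poly}.
\end{IEEEproof}

\begin{definition}\label{def:asym}
A message $w$ is {\em asymmetrically constrained} if some transmitter knows both $w$ and a message $w'$ such that
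\[
M(\{w\})<N(w)<\min\{N(w'),M,\lfloor T/2\rfloor\}.
\]
\end{definition}

An IC has no such message, whatever its antenna numbers, because each transmitter knows one message only.

\subsection{Main Results}

\begin{theorem}\label{thm:ic}
For every $K$, $T$, $M_1,\dots,M_K$ and $N_1,\dots,N_K$, the DoF region of the MIMO IC with no CSI is $\bD$. More precisely, with operations taken coordinatewise,
\begin{align}
d\in\bD&\ \Longrightarrow\ (d\log P-c)^+\in\cC(P),\label{eq:inner}\\
R\in\cC(P)&\ \Longrightarrow\ (R-\log\log P-c)^+\in(\log P)\,\bD.\label{eq:outer}
\end{align}
\end{theorem}
\begin{IEEEproof}
Given an admissible $a$, activate $|a|$ antennas, train them in $|a|$ orthogonal slots, and send one stream from each in the other $T-|a|$ slots. Every receiver that is being served has enough antennas to separate all the streams. Time sharing among these schemes gives \eqref{eq:inner}; the rates are computed in Appendix~\ref{app:poly}. The outer-bound \eqref{eq:outer} is proved in Section~\ref{sec:ic}.
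\end{IEEEproof}

The term $\log\log P$ cannot be dropped in general. For $T=1$ we have $\bD=\{0\}$, while a single link has capacity $\log\log P+O(1)$ \cite{LM}.

As an example, take $(M_1,M_2,N_1,N_2)=(3,1,5,2)$, the channel used in \cite{VV11} to explain localization, and let $T\ge6$. The nonzero corners of $\bD$ are $(0,1-\frac1T)$, $(1-\frac2T,1-\frac2T)$ and $(3-\frac9T,0)$. The last two lie on the bound
\begin{equation}
d_1+\frac{2T-7}{T-2}\,d_2\le3\Big(1-\frac3T\Big).\label{eq:example}
\end{equation}
As $T\to\infty$, this becomes the bound $d_1+2d_2\le3$ of \cite{ZG,VV11}.

\begin{theorem}\label{thm:gen}
In any network with no CSI and no asymmetrically constrained message, \eqref{eq:inner} and \eqref{eq:outer} hold, and the DoF region is $\bD$.
\end{theorem}
\begin{IEEEproof}
Appendix~\ref{app:poly} proves \eqref{eq:inner} for all message sets. The outer-bound is proved in Section~\ref{sec:gen}.
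\end{IEEEproof}

Theorem~\ref{thm:gen} covers every network with one message per transmitter and arbitrary demands, such as multi-cell uplinks. It covers multi-cell downlinks in which each base station has at least as many antennas as each of its own users. It also covers arbitrary message sets when all receivers have equally many antennas. For the CRC it gives the following.

\begin{corollary}
The DoF region of the MIMO CRC with no CSI is $\bD$, except possibly when $\min(M_1+M_2,N_1,\lfloor T/2\rfloor)>N_2>M_2$.
\end{corollary}
\begin{IEEEproof}
Message $1$ is not asymmetrically constrained because $M(\{1\})=M$. For message $2$, Definition~\ref{def:asym} is the stated inequality.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:ic}: $\bD$ is an Outer-Bound}\label{sec:ic}

\emph{\underline{Notation:}} Boldface denotes the collection of a variable over the $n$ blocks, and $[a:b]=\{a,\dots,b\}$. The conjugate transpose is $(\cdot)^*$, and $\preceq$ is the positive semidefinite order. For a $T\times T$ matrix with real eigenvalues, $\lambda_i$ is the $i$th largest one, with $\lambda_i=0$ for $i>T$. A random row is {\em standard} if its entries are i.i.d.\ $\mathcal{CN}(0,1)$. It {\em has covariance $\Omega$ given $U$} if $\Omega$ is a function of $U$ and the row equals $\xi\Omega^{1/2}$, with $\xi$ standard and independent of $U$.

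For random positive semidefinite matrices, $A\lesssim B$ means that $A\preceq\alpha B$ for a random scalar $\alpha\ge1$ with $\E\log\alpha\le c$. This relation is transitive and is preserved under sums. We write $A\asymp B$ if it holds in both directions.

\subsection{Input-adapted side information: An intuitive explanation}
This subsection is heuristic and is not used in the proof. Return to the $(3,1,5,2)$ IC. If receiver $2$ knew $H^{22}$, it could form one output that is free of $X^2$, and localization would give the trade-off between the users. But if both receivers knew the channel from transmitter $2$, that transmitter would need no pilot. The point $(1-\frac1T,1-\frac1T)$ would then be achievable, and it violates \eqref{eq:example}.

Now distinguish two kinds of blocks. In the first kind, $X^1$ has rank at most $2$. After decoding its own message, receiver $2$ can work out the row space of the whole input, so further antennas would tell it nothing. In these blocks there is nothing to localize, and the genie can stay silent. In the second kind, $X^1$ has rank $3$. Here localization is needed. However, such a block already gives up three slots to the unknown channel of transmitter $1$. Even with the channel of transmitter $2$ revealed, it has only $T-3$ useful slots, which is what \eqref{eq:example} allows.

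A general code does not fall into these two cases, because its singular values can have any order of magnitude. The genie therefore reveals the channel of transmitter $2$ with error variance $1/s$, where $s$ is the third eigenvalue of the interference. This eigenvalue is measured relative to the noise plus the error left by the genie, so $s$ is defined by a fixed-point condition. With $K$ users there is one such number for each receiver size.

\subsection{Main Proof}
Two facts about Gaussian rows are used repeatedly. The first says that $q$ samples reveal a covariance matrix which is known apart from a term of rank $q$. The second says that once a covariance matrix is known approximately, further samples carry only a bounded amount of information. In both, $q\le c$.

\begin{lemma}\label{lem:span}
Let $\Omega\succ0$ and $\Theta\succeq0$ be random $T\times T$ matrices. Given $(\Omega,\Theta)$, let $y_1,\dots,y_q$ be independent rows of covariance $\Omega$. Then $\sum_iy_i^*y_i\lesssim\Omega$. If $\Omega\lesssim\Theta+D$ for some $D\succeq0$ of rank at most $q$, then $\Omega\lesssim\Theta+\sum_iy_i^*y_i$.
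\end{lemma}

\begin{lemma}\label{lem:ent}
Given $(W,U)$, let the rows $y_i(t)$, $i\le q$, $t\le n$, be independent, with $y_i(t)$ of covariance $\Omega(t)\succ0$. Let $\Theta(t)\succ0$ be a function of $U$, and let the log-determinants of these matrices be integrable. If $\Omega(t)\lesssim\Theta(t)$ for all $t$, then
\[
h(\by|U)\le q\sum_t\E\log\det\Theta(t)+nc .
\]
If $\Omega(t)\asymp\Theta(t)$ for all $t$, then $I(W;\by|U)\le nc$.
\end{lemma}
\begin{IEEEproof}[Proof of Lemmas \ref{lem:span} and \ref{lem:ent}]
See Appendix~\ref{app:gauss}.
\end{IEEEproof}

Fix a sequence of codes with vanishing error probability. Let $N=\max_jN_j$, let $W$ denote all the messages, and let $C_k=\{W_j:N_j\le k\}$. The proof has three steps.

$\bullet$ Step I: Construct the genie-aided channel, and extract from it numbers $\tau_1,\dots,\tau_N\ge0$.

$\bullet$ Step II: Show that these numbers obey a training budget, in which $\tau_k$ is weighted by $1/(T-k)$.

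$\bullet$ Step III: Show that $TR(S)$ is at most $\sum_k\tau_k\rho_k(S)$, up to lower-order terms, for every set $S$ of users.

\medskip
\underline{Step I:} The following quantities are defined in each block, and the index $t$ is suppressed. For $k\in[0:N]$, let
\[
A_k=\sum_{j:N_j=k}(X^j)^*X^j,\qquad A_{>k}=\sum_{l>k}A_l .
\]
Start from $\Gamma_{-1}=I_T$. For $k=0,\dots,N$ in turn, let $s_k$ be the smallest $s\in\{1,2,4,\dots\}$ for which
\begin{equation}
\lambda_{k+1}\big((\Gamma_{k-1}+A_k/s)^{-1}A_{>k}\big)\le s,\label{eq:sk}
\end{equation}
and put $\Gamma_k=\Gamma_{k-1}+A_k/s_k$. Such an $s$ exists, since the left side is at most $\lambda_1(A_{>k})$. Define
\begin{equation}
\Sigma_k=\Gamma_k+A_{>k},\qquad F_k=\Gamma_k+A_{>k}/s_k .\label{eq:F}
\end{equation}
For $k\ge1$, we also have $F_k=\Gamma_{k-1}+A_{>k-1}/s_k$.

\begin{lemma}\label{lem:s}
In every block:
\begin{enumerate}
\item[(a)] $2(1+\mathrm{tr}A_{>0})\ge s_0\ge\dots\ge s_N=1$, and $s_k=1$ for $k\ge T$;
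\item[(b)] $A_{>k}\preceq s_k\Gamma_k+D_k$ for some $D_k\succeq0$ of rank at most $k$;
\item[(c)] $\log\det F_k-\log\det F_{k-1}\ge k\log(s_{k-1}/s_k)-c$ for $k\ge1$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
By the Courant--Fischer theorem, $\lambda_i(B^{-1}A)$ is nondecreasing in $A$ and nonincreasing in $B$. Hence the left side of \eqref{eq:sk} is at most $\lambda_k(\Gamma_{k-1}^{-1}A_{>k-1})\le s_{k-1}$ for every $s$, and so $s_k\le s_{k-1}$. The rest of (a) follows from $\Gamma_0=I_T$, $A_{>N}=0$, and $\lambda_{k+1}=0$ for $k\ge T$.

Part (b) restates the inequality $\lambda_{k+1}(\Gamma_k^{-1}A_{>k})\le s_k$.

For (c), we may assume $s_{k-1}>s_k$, since otherwise $F_k=F_{k-1}$. Let $\gamma_1\ge\gamma_2\ge\cdots$ be the eigenvalues of $\Gamma_{k-1}^{-1}A_{>k-1}$. Condition \eqref{eq:sk} for the index $k-1$ fails at $s=s_{k-1}/2$, and $\Gamma_{k-2}+2A_{k-1}/s_{k-1}\succeq\Gamma_{k-1}$. Therefore $\gamma_k>s_{k-1}/2$. Now
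\[
\frac{\det F_k}{\det F_{k-1}}=\prod_{i=1}^T\frac{1+\gamma_i/s_k}{1+\gamma_i/s_{k-1}} .
\]
Every factor is at least $1$, and each of the first $k$ is at least $s_{k-1}/(3s_k)$.
\end{IEEEproof}

Let $\Delta_k=\frac1n\sum_t\E\log\big(s_{k-1}(t)/s_k(t)\big)\ge0$. Lemma~\ref{lem:s}(a), the power constraint and Jensen's inequality give
\begin{equation}
\sum_{k=1}^N\Delta_k=\frac1n\sum_t\E\log s_0(t)\le\log P+c .\label{eq:Delta}
\end{equation}
Let $\bs$ collect all the $s_k(t)$. It is a function of $W$. In each block, at most $T$ of the integers $\log s_k$ can be nonzero, and each is at most $\log s_0$. A nonnegative integer with mean $x$ has entropy at most $\log(e(1+x))$. By concavity and \eqref{eq:Delta},
\begin{equation}
H(\bs)\le nT(\log\log P+c).\label{eq:Hs}
\end{equation}

We now build the channel. For $i\ge1$ and in each block, let $G_i^j,E_i^j\in\mathbb{C}^{1\times M_j}$ and $Z_i\in\mathbb{C}^{1\times T}$ be standard rows, independent of each other and of $W$. For $k\in[0:N]$, define
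\begin{equation}
Y_i^k=\sum_{j:N_j>k}\sqrt{1-1/s_{N_j}}\;G_i^jX^j+\sum_{j=1}^K\frac{E_i^jX^j}{\sqrt{s_{N_j}}}+Z_i .\label{eq:Y}
\end{equation}
Write $G_i=(G_i^j)_j$ and $V_i^k=(G_i,Y_i^k)$. One may think of $Y_i^0$ as the signal at an $i$th receive antenna, and of $G_i$ as the genie's estimate of the channel to that antenna. The row $Y_i^k$ is what is left after the estimated signals of all users with $N_j\le k$ are subtracted. Three facts follow from \eqref{eq:Y}.
\begin{enumerate}
\item[(F1)] Given $W$, the rows $Y_i^k(t)$ are independent over $i$ and $t$, with covariance $\Sigma_k$. Since $\Sigma_0=I_T+\sum_j(X^j)^*X^j$, the rows $\bY^0_{[1:N_j]}$ have the same joint law with $W$ as the signal at receiver $j$.
\item[(F2)] Given $W$ and all the $\bG_i$, these rows remain independent. Their noise part has covariance $\Gamma_N=F_N$, whatever $k$ is.
\item[(F3)] Given $(C_k,\bs)$, the matrix $\Gamma_k$ is known, and $\bV_i^0$ and $\bV_i^k$ determine each other.
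\end{enumerate}

One more kind of side information is needed. For $k\in[0:N]$ and in each block, let $Q_k=\Xi_kF_k^{1/2}$, where the $T\times T$ matrices $\Xi_k$ have standard rows and are independent of each other and of all the variables above. Lemma~\ref{lem:span} with $q=T$ gives
\begin{equation}
\Theta_k:=Q_k^*Q_k\asymp F_k .\label{eq:Theta}
\end{equation}

{\em From here on, every mutual information and differential entropy is conditioned on $\bs$.} Let $U$ be any collection of messages and of the $\bQ_l$. Define
\begin{align}
\sigma_i^k(U)&=\frac1nI\big(W;\bV_i^k\,\big|\,\bV^k_{[1:i-1]},U\big)\nonumber\\
&=\frac1nh\big(\bY_i^k\,\big|\,\bG_i,\bV^k_{[1:i-1]},U\big)-\frac1n\sum_t\E\log\det(\pi eF_N(t)),\label{eq:slope}
\end{align}
where the second line uses (F2). The last term does not depend on $i$, $k$ or $U$, and the $\bV_i^k$ are exchangeable in $i$ given $U$. Hence $\sigma_i^k(U)$ cannot increase when $i$ is increased or $U$ is enlarged. Put
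\[
\sigma_k=\sigma_k^0(C_{k-1})\quad(k\in[1:N+1]),\qquad \tau_k=\sigma_k-\sigma_{k+1}\ge0 .
\]
Note that $\sigma_{N+1}=0$, because $C_N=W$.

By (F1) and Fano's inequality \cite{CT}, $H(C_k|\bY^0_{[1:k]})=o(n)$. Reveal $\bV^0_1,C_1,\bV^0_2,C_2,\dots,\bV^0_N,C_N$ in this order. The chain rule gives $H(W|\bs)\le n\sum_k\sigma_k+o(n)$. With \eqref{eq:Hs}, this yields
\begin{equation}
\frac1nH(W)\le\sum_{k=1}^Nk\tau_k+T\log\log P+c+o(1).\label{eq:total}
\end{equation}

\medskip
\underline{Step II:} The numbers $s_k$ were chosen so that $k$ antennas and the messages $C_k$ suffice to learn $F_k$. This has two consequences.

\begin{lemma}\label{lem:learn}
For $k\in[0:N]$:
\begin{enumerate}
\item[(a)] $\sigma_{k+1}\le\sum_{l=k+1}^N(T-l)\Delta_l+c$;
\item[(b)] $\sigma_i^k(U)\ge\sigma_{k+1}-c$ whenever $i\le k+1$ and $U$ is a subcollection of $(C_k,\bQ_0,\dots,\bQ_k)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
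In each block let
\[
\widehat F_k=\Gamma_k+\frac1{s_k}\sum_{i=1}^k(Y_i^k)^*Y_i^k ,
\]
which is a function of $(\bY^k_{[1:k]},C_k,\bs)$. Given $W$, the rows $Y_i^k/\sqrt{s_k}$ have covariance $\Sigma_k/s_k$. By Lemma~\ref{lem:s}(b), $\Sigma_k/s_k\preceq2\Gamma_k+D_k/s_k$. Lemma~\ref{lem:span} therefore gives
\begin{equation}
\widehat F_k\asymp\Gamma_k+\Sigma_k/s_k\asymp F_k .\label{eq:Fhat}
\end{equation}

(a) By (F3), $\sigma_{k+1}=\sigma^k_{k+1}(C_k)$. In \eqref{eq:slope}, drop the $\bG_i$ from the conditioning. Since $\Sigma_k\preceq s_kF_k\lesssim s_k\widehat F_k$, Lemma~\ref{lem:ent} and \eqref{eq:Fhat} give
\[
\sigma_{k+1}\le\frac1n\sum_t\E\big[T\log s_k+\log\det F_k-\log\det F_N\big]+c .
\]
Now write $\log s_k=\sum_{l>k}\log(s_{l-1}/s_l)$, and apply Lemma~\ref{lem:s}(c) for each $l>k$.

(b) Monotonicity, (F3) and the chain rule give
\[
\sigma_i^k(U)\ge\sigma^0_{k+1}(C_k,\bQ_{[0:k]})\ge\sigma_{k+1}-\frac1n\sum_{l=0}^kI\big(W;\bQ_l\,\big|\,\bV^0_{[1:k]},C_k,\bQ_{[0:l-1]}\big).
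\]
In the $l$th term, the conditioning determines $\widehat F_l\asymp F_l$. So that term is at most $nc$ by Lemma~\ref{lem:ent}.
\end{IEEEproof}

Let $N'=\min(N,T-1)$. By Lemma~\ref{lem:s}(a), $\Delta_l=0$ for $l>T$. Lemma~\ref{lem:learn}(a) thus shows that $\tau_k\le\sigma_k\le c$ for $k>N'$, and that for $i\le N'$,
\[
\sum_{k=i}^{N'}\tau_k\le\sigma_i\le\sum_{k=i}^{N'}(T-k)\Delta_k+c .
\]
The weights $1/(T-k)$ are positive and increasing, so they can be written as $\sum_{i\le k}\beta_i$ with $\beta_i\ge0$. Multiply the $i$th inequality by $\beta_i$, add, and use \eqref{eq:Delta}. The result is the training budget
\begin{equation}
\sum_{k=1}^{N'}\frac{\tau_k}{T-k}\le\log P+c .\label{eq:budget}
\end{equation}
Thus the genie has not reduced the cost of training.

\medskip
\underline{Step III:} Fix a nonempty set $S$ of users, and let $\overline W$ be the messages of the users outside $S$. We bound $H(\overline W)$ from below. Define
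\[
m_k=\sum_{j\in S:N_j\ge k}M_j,\qquad e_k=(k-m_k)^+ .
\]
Then $e_k$ is nondecreasing and $k-e_k=\rho_k(S)$. Define also
\[
O_k=\big(\bQ_0,\dots,\bQ_k,\{W_j:j\notin S,\ N_j\le k\}\big),\qquad J_k=\frac1nI(\overline W;O_k|O_{k-1}).
\]
By the chain rule, $\sum_kJ_k\le\frac1nH(\overline W)$.

The first lemma of this step concerns the antennas beyond the first $m_k$. It shows that the information they lose when $O_k$ is revealed can be charged to $\overline W$.

\begin{lemma}\label{lem:charge}
If $k\in[1:N]$ and $m_k<k$, then
\[
\sum_{i=m_k+1}^k\big[\sigma_i^{k-1}(O_{k-1})-\sigma_i^{k-1}(O_k)\big]\le J_k+c .
\]
\end{lemma}
\begin{IEEEproof}
Write $\bV_i$ for $\bV_i^{k-1}$. Given $W$, the $\bV_i$ are independent of $O_k$. So, for every $i$,
\[
I(W;\bV_{[1:i]}|O_{k-1})-I(W;\bV_{[1:i]}|O_k)=I(O_k;\bV_{[1:i]}|O_{k-1}).
\]
Hence $n$ times the sum in the lemma equals
\begin{equation}
I(O_k;\bV_{[1:k]}|O_{k-1})-I(O_k;\bV_{[1:m_k]}|O_{k-1}).\label{eq:diff}
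\end{equation}
Degrade the first $m_k$ rows by setting, in each block,
\[
y_i=Y_i^{k-1}/\sqrt{s_k}+\xi_i\Theta_{k-1}^{1/2},\qquad i\le m_k,
\]
where the $\xi_i$ are new standard rows. By data processing, \eqref{eq:diff} is at most $I(O_k;W|O_{k-1})-I(O_k;\by|O_{k-1})$. Given $(W,O_{k-1})$, the variables $\by$ and $O_k$ are independent, so this difference equals $I(O_k;W|\by,O_{k-1})$. The messages added in passing from $O_{k-1}$ to $O_k$ belong to $\overline W$. Therefore
\begin{align}
I(O_k;W|\by,O_{k-1})&=I(O_k;\overline W|\by,O_{k-1})+I(\bQ_k;W|\overline W,\by,O_{k-1})\nonumber\\
&\le nJ_k+I(W;\by|O_k)+I(W;\bQ_k|\overline W,\by,O_{k-1}).\label{eq:three}
\end{align}
It remains to bound the last two terms by $nc$.

Given $(W,O_k)$, the rows $y_i$ are independent, with covariance $\Omega=\Sigma_{k-1}/s_k+\Theta_{k-1}$. By \eqref{eq:F}, \eqref{eq:Theta} and the inequalities $1\le s_k\le s_{k-1}$,
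\[
\Omega\asymp\frac{\Gamma_{k-1}+A_{>k-1}}{s_k}+\Gamma_{k-1}+\frac{A_{>k-1}}{s_{k-1}}\asymp F_k\asymp\Theta_k .
\]
Since $O_k$ determines $\Theta_k$, Lemma~\ref{lem:ent} gives $I(W;\by|O_k)\le nc$.

For the last term, let $A'$ be the part of $A_{>k-1}$ contributed by transmitters outside $S$, and put $\Theta=\Theta_{k-1}+A'/s_k$. This matrix is a function of $(\overline W,O_{k-1},\bs)$, and $\Theta\preceq\Omega$. Since $\Gamma_{k-1}/s_k\preceq F_{k-1}\lesssim\Theta_{k-1}$, we have
\[
\Omega\lesssim\Theta+(A_{>k-1}-A')/s_k ,
\]
and $A_{>k-1}-A'$ has rank at most $m_k$. By Lemma~\ref{lem:span}, $\Theta+\sum_iy_i^*y_i\asymp\Omega\asymp F_k$. The conditioning in the last term of \eqref{eq:three} determines the matrix on the left, so Lemma~\ref{lem:ent} bounds that term by $nc$.
\end{IEEEproof}

The second lemma is the localization step. It zero-forces with the genie's estimates in place of the true channels.

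\begin{lemma}\label{lem:zf}
Let $k\in[1:N]$ and $\mu=m_k-m_{k+1}$. For $i\in[1:k]$,
\[
\sigma^{k-1}_{i+\mu}(O_k)\le\sigma_i^k(O_k)+c .
\]
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:Y},
\[
Y_l^{k-1}=Y_l^k+\sqrt{1-1/s_k}\sum_{j:N_j=k}G_l^jX^j .
\]
The signals $X^j$ in this sum with $j\notin S$ are functions of $O_k$. The others come from $\mu$ antennas. In each block, let $B$ be the $(i+\mu)\times\mu$ matrix whose $l$th row is $(G_l^j)_{j\in S,N_j=k}$.

Almost surely, the left null space of $B$ has dimension $i$, and its vectors with zero last coordinate form a subspace of dimension $i-1$. Choose an orthonormal basis $u_1,\dots,u_i$ of the null space, as a function of $B$, with $u_1,\dots,u_{i-1}$ in that subspace. Let $\beta$ be the last coordinate of $u_i$. Then $|\beta|^2$ is the squared length of the projection of a fixed unit vector on a uniformly random $i$-dimensional subspace of $\mathbb{C}^{i+\mu}$. So $|\beta|^2$ has the $\mathrm{Beta}(i,\mu)$ law, or equals $1$ if $\mu=0$. In either case $-\E\log|\beta|^2\le c$.

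Let $G'_l=(G_l^j)_{j:N_j>k}$. For $a\le i$, define
\[
\widetilde Y_a=\sum_lu_{a,l}Y_l^k,\qquad \widetilde G_a=\sum_lu_{a,l}G'_l .
\]
Let $\mathcal{A}=(\bG_{i+\mu},\bV^{k-1}_{[1:i+\mu-1]},O_k,\bs)$. Because $u_aB=0$, the row $\widetilde Y_a$ differs from $\sum_lu_{a,l}Y_l^{k-1}$ by a function of $\mathcal{A}$. Thus $\mathcal{A}$ determines $\widetilde Y_1,\dots,\widetilde Y_{i-1}$ and all the $\widetilde G_a$. Moreover, $\widetilde Y_i$ equals $\beta Y^{k-1}_{i+\mu}$ plus a function of $\mathcal{A}$. It follows that
\begin{align*}
h(\bY^{k-1}_{i+\mu}|\mathcal{A})&=h(\widetilde\bY_i|\mathcal{A})-nT\,\E\log|\beta|^2\\
&\le h\big(\widetilde\bY_i\,\big|\,\widetilde\bG_{[1:i]},\widetilde\bY_{[1:i-1]},O_k\big)+nc .
\end{align*}

The matrix $B$ is independent of $(W,O_k)$ and of all the rows $G'_l$, $E_l^j$ and $Z_l$. Orthonormal combinations of independent standard rows are again independent standard rows. Hence $(\widetilde\bG_{[1:i]},\widetilde\bY_{[1:i]})$ has the same joint law with $(W,O_k)$ as $(\bG'_{[1:i]},\bY^k_{[1:i]})$. The remaining entries of the $\bG_l$ are independent of all of these, so the last entropy equals $h(\bY_i^k|\bG_i,\bV^k_{[1:i-1]},O_k)$. The lemma follows from \eqref{eq:slope}.
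\end{IEEEproof}

We now combine the lemmas. For $k\in[0:N]$, define
\[
\Phi_k=\sum_{i=m_{k+1}+1}^{k+1}\sigma_i^k(O_k),
\]
a sum of $e_{k+1}$ terms. If $e_k>0$, then Lemmas~\ref{lem:charge} and \ref{lem:zf} give
\[
\Phi_{k-1}\le J_k+\sum_{i=m_k+1}^k\sigma_i^{k-1}(O_k)+c\le J_k+\sum_{i=m_{k+1}+1}^{m_{k+1}+e_k}\sigma_i^k(O_k)+c .
\]
If $e_k=0$, the same bound holds trivially. The last sum consists of the first $e_k$ terms of $\Phi_k$. By Lemma~\ref{lem:learn}(b), each of the other $e_{k+1}-e_k$ terms is at least $\sigma_{k+1}-c$. Hence
\begin{equation}
J_k\ge\Phi_{k-1}-\Phi_k+(e_{k+1}-e_k)\sigma_{k+1}-c .\label{eq:rec}
\end{equation}

At one end, $e_1=0$ and $\Phi_0=0$. At the other end, $\bY_i^N$ does not involve $\bG_i$, and it has covariance $F_N\asymp\Theta_N$ given $W$. Lemma~\ref{lem:ent} then gives $\sigma_1^N(O_N)\le c$, so $\Phi_N\le c$. Adding \eqref{eq:rec} over $k\in[1:N]$ and using $\sigma_{N+1}=0$, we obtain
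\begin{equation}
\frac1nH(\overline W)\ge\sum_{k=2}^N(e_k-e_{k-1})\sigma_k-c=\sum_{k=1}^Ne_k\tau_k-c .\label{eq:lower}
\end{equation}
The messages are independent, so $nTR(S)\le H(W)-H(\overline W)$. Subtracting \eqref{eq:lower} from \eqref{eq:total} gives
\begin{equation}
TR(S)\le\sum_{k=1}^N\tau_k\rho_k(S)+T\log\log P+c+o(1).\label{eq:RS}
\end{equation}

The numbers $\tau_k$ do not depend on $S$. With the constant $c$ of \eqref{eq:budget}, put $\pi_k=\tau_k/\big((T-k)(\log P+c)\big)$ for $k\le N'$, and $\pi_k=0$ otherwise. Then $\sum_k\pi_k\le1$. Recall that $\tau_k\le c$ for $k>N'$, and let $n\to\infty$ along a subsequence on which $\pi$ converges. We find that, for all $S$,
\[
R(S)\le(\log P)\sum_k\pi_k\Big(1-\frac kT\Big)\rho_k(S)+\log\log P+c .
\]
Apply this to the set of those users in $S$ whose rates exceed $\log\log P+c$. Since each $\rho_k$ is monotone, the vector $(R-\log\log P-c)^+/\log P$ satisfies \eqref{eq:ineq}. Lemma~\ref{lem:poly} now gives \eqref{eq:outer}. \hfill$\blacksquare$

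\subsection{Comparison with Earlier Proofs}\label{sec:compare}
Several ingredients are borrowed. The monotonicity of $\sigma_i^k$ in $i$ is the statistical equivalence of receive antennas used in \cite{HJSV,VV09}. The rotation in Lemma~\ref{lem:zf} adapts the localization lemma of \cite{VV11}, whose conclusion is implicit in \cite{ZG}. Lemma~\ref{lem:ent} is an instance of the duality method of \cite{LM}, which \cite{NYG18,NYG20} also use. The view that a block conveys a row space, at a cost of one slot per dimension, is due to \cite{ZT}.

The new ingredients are the input-dependent precisions \eqref{eq:sk} and the two lemmas that account for them. Lemma~\ref{lem:learn} shows that the estimates leave the training budget intact. Lemma~\ref{lem:charge} deals with the part of the signal that the estimates are too coarse to cancel. When all receivers have the same size $N$, the only precision in \eqref{eq:Y} is $s_N=1$, and no estimate is revealed at all. This is why the construction has no counterpart in the work on single-receiver channels.

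\section{Proof of Theorem \ref{thm:gen}: $\bD$ is an Outer-Bound}\label{sec:gen}

We first enlarge some receivers. Let $N$ be the largest number of antennas at any receiver, and let $L=\min\{M,\lfloor T/2\rfloor\}$. Give $N$ antennas to every receiver that has at least $L$. This cannot shrink $\cC(P)$, and it does not change $\rho_k$ for $k\le L$. For $L<k\le T$, both before and after the change,
\[
(T-k)\rho_k(S)\le(T-L)\rho_L(S),
\]
where $\rho_0=0$. Indeed, $M(S_{\ge k})\le M(S_{\ge L})$, and either $L=M$, in which case $\rho_L(S)=M(S_{\ge L})$, or $L=\lfloor T/2\rfloor$, in which case $k(T-k)\le L(T-L)$. So only the indices $k\le L$ matter in \eqref{eq:ineq}, and $\bD$ is unchanged. By the hypothesis of the theorem, the enlarged network has the following property.
\begin{enumerate}
\item[(P)] If a transmitter knows $w$ and $w'$, and $N(w)<N(w')$, then $M(\{w\})\ge N(w)$.
\end{enumerate}

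\underline{Steps I and II:} Let $\kappa_j$ be the largest $N(w)$ among the messages known to transmitter $j$. Use $\kappa_j$ in place of $N_j$ in the definition of $A_k$ and in \eqref{eq:Y}, and let $C_k=\{W_w:N(w)\le k\}$. A signal with $\kappa_j\le k$ is a function of $C_k$, so (F3) holds. Every message in $C_k$ can be decoded from $\bY^0_{[1:k]}$. Nothing else about the messages was used in these two steps, so \eqref{eq:total}, Lemma~\ref{lem:learn} and \eqref{eq:budget} remain valid.

\underline{Step III:} Fix a nonempty $S\subseteq\mathcal{W}$. Let $k_0$ be the largest $N(w)$ among those $w\in S$ with $M(\{w\})\ge N(w)$, and let $k_0=0$ if there are none. Then $\rho_k(S)=k$ for $k\le k_0$. Let $S'=\{w\in S:N(w)>k_0\}$, and redefine
\begin{align*}
\overline W&=\{W_w:w\notin S,\ N(w)>k_0\},\\
O_k&=\big(\bQ_0,\dots,\bQ_k,\{W_w:w\notin S',\ N(w)\le k\}\big),\\
m_k&=\sum_{j\in\cT(S'):\kappa_j\ge k}M_j .
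\end{align*}
Set $e_k=(k-m_k)^+$ for $k>k_0$, and $e_k=0$ for $k\le k_0$. By (P), a transmitter that knows some $w\in S'$ has $\kappa_j=N(w)$. Hence $m_k=M(S_{\ge k})$ for $k>k_0$, and $k-e_k=\rho_k(S)$ for all $k$.

For $k>k_0$, the following three statements hold:
\begin{itemize}
\item the messages added in passing from $O_{k-1}$ to $O_k$ belong to $\overline W$;
\item the signal of a transmitter outside $\cT(S')$ is a function of $(\overline W,O_{k-1})$;
\item if such a transmitter has $\kappa_j=k$, its signal is a function of $O_k$.
\end{itemize}
These are the only properties of the messages used in Lemmas~\ref{lem:charge} and \ref{lem:zf}. Both lemmas therefore hold for $k>k_0$, with $\cT(S')$ in place of the transmitters in $S$, and so does \eqref{eq:rec}.

Lemma~\ref{lem:learn}(b) gives $\Phi_{k_0}\ge e_{k_0+1}\sigma_{k_0+1}-c$, and $\Phi_N\le c$ as before. Adding \eqref{eq:rec} over $k\in[k_0+1:N]$ gives $\frac1nH(\overline W)\ge\sum_ke_k\tau_k-c$. Since $\overline W$ contains no message of $S$, we again have $nTR(S)\le H(W)-H(\overline W)$. This proves \eqref{eq:RS}, and \eqref{eq:outer} follows as in Section~\ref{sec:ic}. \hfill$\blacksquare$

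\section{Conclusion}\label{sec:concl}
With no CSI at any terminal and i.i.d.\ Rayleigh block fading, the DoF region of every $K$-user MIMO IC is achieved by pilots, receive zero-forcing and time sharing. No form of blind alignment or noncoherent signaling improves on this by more than $\log\log P+O(1)$ bits per user. The outer-bound comes from revealing the channels to a precision adapted to the inputs.

Networks with an asymmetrically constrained message are not settled here. They include the CRC with $\min(M_1+M_2,N_1,\lfloor T/2\rfloor)>N_2>M_2$. In such a network, the antennas that must be zero-forced for a small receiver also carry data for a large one. Their pilots are then not wasted, and the accounting of Step~II does not pay for revealing their channels. The region $\bD$ is still achievable for these networks, but we have not proved it optimal.

\appendices

\section{Proofs of Lemma \ref{lem:poly} and of the Inner-Bound}\label{app:poly}

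\subsection{Proof of Lemma \ref{lem:poly}}
For a normalized, nondecreasing, submodular set function $f$, let $\mathcal{P}(f)=\{x\ge0:x(S)\le f(S)\ \forall S\}$. We use two standard facts \cite{Ed}, \cite[Ch.~44]{Sch}. If $f$ is integer-valued, then $\mathcal{P}(f)$ has integer vertices. For two such functions, $\mathcal{P}(f+g)=\mathcal{P}(f)+\mathcal{P}(g)$.

Each $\rho_k$ is such a function, being the minimum of a constant and a weighted coverage function. So the set of $d\ge0$ satisfying \eqref{eq:ineq} for some $\pi$ is the convex hull of the sets $(1-k/T)\mathcal{P}(\rho_k)$, $k\in[1:T]$.

A nonzero admissible $a$ lies in $\mathcal{P}(\rho_{|a|})$, so this hull contains $\bD$. Conversely, let $a$ be a vertex of $\mathcal{P}(\rho_k)$. It is integral, with $|a|\le k$ and $a(S)\le M(S)$ for all $S$. Also $a_w=0$ whenever $N(w)<k$. Hence $a$ is admissible. The point $(1-k/T)a$ lies on the segment from $0$ to $(1-|a|/T)a$, and therefore in $\bD$.

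\subsection{Proof of \eqref{eq:inner}}
Let $a$ be admissible, with $k=|a|$ and $0<k<T$. By Hall's theorem, the $k$ streams can be assigned to distinct antennas so that each stream of message $w$ uses an antenna of $\cT(w)$. Let $p=P/M$. Each of these antennas sends the pilot $\sqrt p$ in its own slot, and sends i.i.d.\ $\mathcal{CN}(0,p)$ symbols in the last $T-k$ slots. The power constraint is met.

Consider a receiver that wants a message with $a_w>0$. It has at least $k$ antennas. Its minimum mean squared error estimate of the active channel has i.i.d.\ $\mathcal{CN}(0,\frac p{1+p})$ entries, and the error is independent of the estimate, with variance $\frac1{1+p}$ per entry. To decode one stream, the receiver projects on the part of that stream's estimated column which is orthogonal to the other $k-1$ estimated columns. The resulting power gain is stochastically at least $\frac p{1+p}\chi$, where $\chi$ is exponential with mean $1$.

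Given the estimate, the remaining disturbance is uncorrelated with the data symbol and has variance at most $1+k$. With a Gaussian input, the mutual information is at least what it would be under Gaussian noise of that variance \cite{Med,HH}. Each stream thus supports the rate
\[
\Big(1-\frac kT\Big)\E\log\Big(1+\frac{p^2\chi}{(1+p)(1+k)}\Big)\ge\Big(1-\frac kT\Big)\log P-c
\]
at every receiver that wants it. Time sharing among the admissible allocations gives \eqref{eq:inner}.

\section{Proofs of Lemmas \ref{lem:span} and \ref{lem:ent}}\label{app:gauss}

\subsection{Proof of Lemma \ref{lem:span}}
Multiplying all matrices on both sides by $\Omega^{-1/2}$, we may assume that $\Omega=I_T$. The $y_i$ are then standard rows independent of $\Theta$. The first claim holds with $\alpha=1+\sum_i\|y_i\|^2$.

For the second claim, we may assume $q\le T$, by discarding rows if necessary. Suppose that $I_T\preceq\alpha(\Theta+D)$. On the kernel of $D$, which has dimension at least $T-q$, the quadratic form of $\Theta$ is at least $1/\alpha$. So the $T-q$ largest eigenvalues of $\Theta$ are at least $1/\alpha$.

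Let the rows of $B$ be the corresponding orthonormal eigenvectors, so that $\Theta\succeq B^*B/\alpha$. Let $\Psi$ be the $T\times T$ matrix obtained by stacking $y_1,\dots,y_q$ and $B$. Then
\[
\Theta+\sum_iy_i^*y_i\succeq\frac{\Psi^*\Psi}{\alpha}\succeq\frac{|\det\Psi|^2}{\alpha\,\|\Psi\|_F^{2(T-1)}}\,I_T .
\]
Since $B$ is independent of the $y_i$, the quantity $|\det\Psi|$ is distributed as the absolute determinant of a $q\times q$ matrix with standard rows. Also $\|\Psi\|_F^2=T-q+\sum_i\|y_i\|^2$. The logarithms of both quantities are integrable, with laws that depend only on $q$ and $T$. This proves the claim.

\subsection{Proof of Lemma \ref{lem:ent}}
Consider one row $y=\xi\Omega^{1/2}$, and let $v=y\Theta^{-1/2}$. If $\Omega\preceq\alpha\Theta$, then $\|v\|^2\le\alpha\|\xi\|^2$. Bound the entropy of $v$ by its cross-entropy with the density on $\mathbb{C}^T$ proportional to $(1+\|v\|^2)^{-T-1}$. This gives
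\[
h(y|U)=\E\log\det\Theta+h(v|U)\le\E\log\det\Theta+(T+1)\,\E\log(1+\alpha\|\xi\|^2)+c\le\E\log\det\Theta+c .
\]
Adding over the rows and blocks proves the first claim.

For the second, $h(\by|W,U)=q\sum_t\E\log\det(\pi e\,\Omega(t))$. The relation $\Theta(t)\lesssim\Omega(t)$ gives $\E\log\det\Theta(t)\le\E\log\det\Omega(t)+c$. Subtracting the two entropies gives $I(W;\by|U)\le nc$.

\begin{thebibliography}{99}
\bibitem{HJSV} C. Huang, S. A. Jafar, S. Shamai, and S. Vishwanath, ``On degrees of freedom region of MIMO networks without channel state information at transmitters,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012; arXiv:0909.4017.
\bibitem{VV09} C. S. Vaze and M. K. Varanasi, ``The degrees of freedom regions of MIMO broadcast, interference, and cognitive radio channels with no CSIT,'' arXiv:0909.5424.
\bibitem{ZG} Y. Zhu and D. Guo, ``The degrees of freedom of MIMO interference channels without state information at transmitters,'' arXiv:1008.5196.
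\bibitem{VV11} C. S. Vaze and M. K. Varanasi, ``A new outer-bound via interference localization and the degrees of freedom regions of MIMO interference networks with no CSIT,'' arXiv:1105.6033.
\bibitem{MH} T. L. Marzetta and B. M. Hochwald, ``Capacity of a mobile multiple-antenna communication link in Rayleigh flat fading,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, pp. 139--157, 1999.
\bibitem{ZT} L. Zheng and D. N. C. Tse, ``Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, pp. 359--383, 2002.
\bibitem{HH} B. Hassibi and B. M. Hochwald, ``How much training is needed in multiple-antenna wireless links?'' \emph{IEEE Trans. Inf. Theory}, vol. 49, pp. 951--963, 2003.
\bibitem{SM} S. Shamai and T. L. Marzetta, ``Multiuser capacity in block fading with no channel state information,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, 2002.
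\bibitem{FN} M. Fadel and A. Nosratinia, ``Coherence disparity in broadcast and multiple access channels,'' arXiv:1607.07158.
\bibitem{NYG18} K.-H. Ngo, S. Yang, and M. Guillaud, ``The optimal DoF region for the two-user non-coherent SIMO multiple-access channel,'' arXiv:1806.04102.
\bibitem{NYG20} K.-H. Ngo, S. Yang, and M. Guillaud, ``The optimal DoF for the noncoherent MIMO channel with generic block fading,'' arXiv:2009.11556.
\bibitem{SD} J. Sebastian and S. Diggavi, ``On the generalized degrees of freedom of the noncoherent interference channel,'' arXiv:1812.03579.
\bibitem{LM} A. Lapidoth and S. M. Moser, ``Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, pp. 2426--2467, 2003.
\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.
\bibitem{Ed} J. Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}. Gordon and Breach, 1970, pp. 69--87.
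\bibitem{Sch} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{Med} M. M\'edard, ``The effect upon channel capacity in wireless communications of perfect and imperfect knowledge of the channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, pp. 933--946, 2000.
\end{thebibliography}

\end{document}
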